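\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmNoNum}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pent}{Pent}

\begin{document}

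\title[Double shuffle and the pentagon up to depth six]{Double shuffle relations imply the pentagon equation up to depth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every weight, we show that a solution of the double shuffle equations satisfies Drinfeld's pentagon equation up to depth six. This is the converse, in that range, of a theorem of Furusho. It also shows that the linearized double shuffle equations and the linearized pentagon equation have the same solutions in depth at most six. The proof turns the first nonzero term of the pentagon defect into a cyclic word, and shows that this word must have at least eight coloured letters. The converse in all depths remains open.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{introduction}

The multiple zeta values
\begin{align*}
\zeta(k_1,\ldots,k_r)=\sum_{m_1>\cdots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_1\geq 2)
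\end{align*}
satisfy two large systems of relations, the double shuffle relations and the associator relations. Modulo products, each system becomes a linear equation for an element $\psi$ of the free Lie algebra $\Lie(x,y)$ over $\Q$. Throughout, $\psi$ is homogeneous of degree $w\geq 3$, called its \emph{weight}. The degree in $y$ is called the \emph{depth}.

For the first equation, let $W\subset\Q\langle x,y\rangle$ be the free algebra on the elements $y_n=-x^{n-1}y$ $(n\geq1)$, with the coproduct
\begin{align*}
\Delta_*y_n=\sum_{i=0}^n y_{n-i}\otimes y_i\qquad(y_0=1).
\end{align*}
Let $\psi_W\in W$ be obtained from $\psi$ by deleting the words that end in $x$. Racinet's double shuffle Lie algebra $\dmr$ \cite{Rac} is spanned by those $\psi$ for which $\psi_W$ becomes primitive after adding a prescribed multiple of $y_1^w$. For $r<w$, we say that $\psi$ satisfies the \emph{double shuffle equations up to depth $r$} if
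\begin{align}\label{eq:ds}
\Delta_*\psi_W-\psi_W\otimes1-1\otimes\psi_W
\end{align}
has no terms of total depth $\leq r$.

For the second equation, let $\ft$ be the Lie algebra generated by $t_{ij}=t_{ji}$ $(0\leq i\neq j\leq 3)$, subject to $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The \emph{pentagon defect} of $\psi$ is
\begin{align}\label{eq:pent}
\Pent(\psi)={}&\psi(t_{01},t_{12}+t_{13})+\psi(t_{02}+t_{12},t_{23})-\psi(t_{12},t_{23})\\
&-\psi(t_{01}+t_{02},t_{13}+t_{23})-\psi(t_{01},t_{12}).\nonumber
\end{align}
By \cite{Fur1}, the solutions of $\Pent(\psi)=0$ span the Grothendieck--Teichm\"uller Lie algebra $\grt$ of \cite{Dri2}. The defect vanishes when all $t_{i3}$ are set to zero. It therefore lies in the ideal $\ff\subset\ft$, which is the free Lie algebra on $t_{03},t_{13},t_{23}$. The \emph{depth} on $\ff$ is the total degree in $t_{13}$ and $t_{23}$. We say that $\psi$ satisfies the \emph{pentagon equation up to depth $r$} if $\Pent(\psi)$ has no terms of depth $\leq r$.

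One implication between the two equations is known.

\begin{thmNoNum}[Furusho \cite{Fur2}]
There is an inclusion $\grt\subset\dmr$.
\end{thmNoNum}

The inclusion is conjectured to be an equality (see \cite{Rac}, \cite{Bro2}). The smaller Lie algebra has recently been determined.

\begin{thmNoNum}[\cite{OAI}; see also \cite{Wil}, \cite{Hir}]
The Lie algebra $\grt$ is free on one generator in each odd weight $\geq3$.
\end{thmNoNum}

With Brown's theorem \cite{Bro1}, this identifies $\grt$ with the motivic Lie algebra. The converse of Furusho's theorem is therefore now equivalent to the motivic form of the conjecture of Ihara, Kaneko and Zagier \cite{IKZ} that the double shuffle relations generate all relations.

Several consequences of the pentagon equation have been derived from double shuffle. Schneps \cite{Sch} embeds $\dmr$ in the Kashiwara--Vergne Lie algebra; see also \cite{EF} and \cite{Ren}. Howarth and Ren \cite{HR} and Markarian \cite{Mar} describe double shuffle as the vanishing of a part of the pentagon defect. For the whole defect in arbitrary weight, the published results that we know reach depth three, where the solutions can be listed (\cite{Gon}, \cite{IKZ}, \cite{Bro3}). We reach depth six, without any description of the solutions.

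\begin{theorem}\label{thm:1}
Let $\psi\in\Lie(x,y)$ have weight $w$, and let $r\leq\min(6,w-1)$. Then $\psi$ satisfies the double shuffle equations up to depth $r$ if and only if it satisfies the pentagon equation up to depth $r$.
\end{theorem}

When $\psi$ is homogeneous of depth $r$, the two conditions are the linearized double shuffle equations of \cite{IKZ}, \cite{Bro2} and the linearized pentagon equation. In weights $\leq 6$ it is well known that $\dmr=\grt$. So we obtain the following.

\begin{corollary}
For every $\psi\in\dmr$, all terms of $\Pent(\psi)$ have depth at least $7$. In depth $r\leq 6$ and any weight $w>r$, the linearized double shuffle equations are equivalent to the linearized pentagon equation.
\end{corollary}

Theorem \ref{thm:1} will follow from a statement about cyclic words. Let $\cC(X,A,B,\ldots)$ be the space spanned by words in the letters $X,A,B,\ldots$ up to rotation, and write $|u|$ for the class of $u$. Let $\cT(X,A,B,\ldots)$ be the subspace spanned by the $|uv|$ with $u,v$ Lie polynomials.

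We call the letters other than $X$ \emph{coloured}. The \emph{length} of a word is its number of coloured letters. A \emph{block} is a maximal cyclic run of equal letters after all $X$ have been erased. For an indeterminate $z$ and a cyclic word $f$ of length $\geq2$, let $I_zf$ be the sum of all results of one replacement
\begin{align*}
cX^jc\longmapsto z^jc\qquad(c\text{ coloured},\ j\geq0).
\end{align*}
For example, $I_z|AX^2ABB|=z^2|ABB|+|AX^2AB|$.

\begin{theorem}\label{thm:2}
Let $\delta\in\cT(X,A,B)$ be homogeneous of length $L$, with $2\leq L\leq 7$. Suppose that no word with at most two blocks occurs in $\delta$, and that $I_z\delta=0$. Then $\delta=0$.
\end{theorem}

\begin{remark}
The reduction of Theorem \ref{thm:1} to Theorem \ref{thm:2} works in every depth, with length equal to depth plus one. Theorem \ref{thm:2} is false in length $9$ (Example \ref{exam:nine}), and we have not decided length $8$. We do not prove that $\dmr=\grt$.
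\end{remark}

Section \ref{background} collects the facts that we need about cyclic words and Hopf algebras. In Section \ref{proof1} we deduce Theorem \ref{thm:1} from Theorem \ref{thm:2}. Section \ref{example} gives two examples, and Section \ref{proof2} proves Theorem \ref{thm:2}.

\section{Background}\label{background}

The power of $X$ between two consecutive coloured letters will be called a \emph{gap}. For a cyclic word $f$, let $\widetilde f$ be the sum of all rotations of a representative, and extend this linearly. For a sequence of colours $c=(c_1,\ldots,c_L)$, put
\begin{align*}
f_c(a_1,\ldots,a_L)=\sum_{k_1,\ldots,k_L\geq0}\big(\widetilde f\,\big|\,c_1X^{k_1}\cdots c_LX^{k_L}\big)\,a_1^{k_1}\cdots a_L^{k_L},
\end{align*}
where $(\,\cdot\,|\,u)$ is the coefficient of $u$. In these coordinates
\begin{align}\label{eq:I}
(I_zf)_c(a_1,\ldots,a_L)=\sum_{i=1}^L f_{(c_1,\ldots,c_i,c_i,\ldots,c_L)}(a_1,\ldots,a_{i-1},z,a_i,\ldots,a_L).
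\end{align}
The operator $I_z$ is a depth-graded form of the reduced coaction studied in \cite{HR} and \cite{Kun}.

We next recall a construction of Drinfeld (\cite[\S6]{Dri2}; see also \cite[\S3]{AT}). The cyclic derivative $\partial_if$ of $f\in\cC(x_0,\ldots,x_m)$ is defined by $\widetilde f=\sum_i x_i\,\partial_if$. It is a Lie polynomial when $f\in\cT$. The formula
\begin{align*}
\{f,g\}=\sum_i\big|x_i[\partial_if,\partial_ig]\big|
\end{align*}
defines a Lie bracket on $\cC$ which preserves $\cT$. Replacing a letter by a sum of new letters is a homomorphism for this bracket. The operator $\{|x_ix_j|,\cdot\,\}$ is induced by the derivation
\begin{align*}
D_{ij}:\quad x_i\mapsto[x_i,x_j],\quad x_j\mapsto[x_j,x_i],\quad x_k\mapsto0\quad(k\neq i,j),
\end{align*}
and $t_{ij}\mapsto|x_ix_j|$ defines a homomorphism $\rho:\ft\to\cT(x_0,x_1,x_2,x_3)$.

For an expression $f$ in $m$ letters, put
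\begin{align*}
(df)(x_1,\ldots,x_{m+1})={}&f(x_2,\ldots,x_{m+1})+\sum_{i=1}^m(-1)^if(\ldots,x_i+x_{i+1},\ldots)\\
&+(-1)^{m+1}f(x_1,\ldots,x_m).
\end{align*}
Then $d^2=0$, and we have the following standard fact (cf.\ \cite[\S2]{Dri1}).

\begin{proposition}\label{propo:cobar}
Let $M$ be a $\Q[S_L]$-module, and put $F(V)=M\otimes_{S_L}V^{\otimes L}$. The complex $(F(\Q^m),d)_m$ is exact in every degree $m\neq L$.
\end{proposition}

Indeed, for $M=\Q[S_L]$ this is the multilinear part of the cobar complex of a symmetric coalgebra, whose cohomology is the exterior algebra. The general case follows by tensoring with $M$. We will apply the proposition to the part of $\cT$ of length $L$, with $d$ acting only on the coloured letters.

Finally, let $\fg=\Lie(X,A)$ and $U=\Q\langle X,A\rangle$. We have $\fg=\Q X\oplus\fn$, where $\fn=\bigoplus_{k\geq1}\fn_k$ is graded by the degree in $A$ and is the free Lie algebra on $\fn_1$. We identify $\fn_k$ with a subspace of $\Q[p_1,\ldots,p_k]$ by
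\begin{align*}
\ad_X^{j_1}(A)\cdots\ad_X^{j_k}(A)\longmapsto p_1^{j_1}\cdots p_k^{j_k}.
\end{align*}
Thus $p_i$ is the variable of the gap before the $i$th letter $A$ minus that of the gap after it, and $\ad_X$ is multiplication by $p_1+\cdots+p_k$. For $k\geq2$, the symmetrization of an element of $\fn_k$ is zero.

Since $U$ is a cocommutative Hopf algebra, a map such as $(u,v)\mapsto(uv,v^{-1})$, given by words in a free group, defines a linear map between tensor powers of $U$. These \emph{word maps} compose as they do for groups (cf.\ \cite{CK}). Symmetrization identifies $U\otimes U$ with $\Sym(\fg\oplus\fg)$. Under this identification, a word map in two variables is the coalgebra map given by its formula in the coordinates $\xi=\log u$, $\eta=\log v$. In particular, it does not raise the symmetric degree, and it acts on terms of top degree through its linear part.

\section{Proof of Theorem \ref{thm:1}}\label{proof1}

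Write $\alpha=\Pent(\psi)$, and in $\ff$ put
\begin{align*}
X=t_{03},\qquad A=t_{13},\qquad B=t_{23},\qquad Z=-X-A-B.
\end{align*}
Call a word \emph{monotone} if no $A$ stands to the left of a $B$.

We first locate the double shuffle equations inside $\alpha$. The next lemma is a form of Furusho's calculation with two-variable polylogarithms (\cite{Fur2}, \cite{HR}), and is closely related to the integral-series identity of \cite{KY}. We need it with control of the depth, so we give a direct proof.

\begin{lemma}\label{lem:mono}
Let $r<w$, and expand $\alpha$ in the letters $Z,A,B$. Then $\psi$ satisfies the double shuffle equations up to depth $r$ if and only if no monotone word of depth $\leq r$ occurs in $\alpha$.
\end{lemma}

\begin{proof}
Let $\ft$ act on $\Q\langle Z,A,B\rangle$, with $\ff$ acting by left multiplication and $t_{01},t_{02},t_{12}$ by the adjoint action. Then $\alpha=\alpha\cdot1$. The element $t_{01}$ acts as the derivation $\cX$ with $\cX A=[Z+B,A]$ and $\cX B=\cX Z=0$. The element $t_{12}+t_{13}$ acts as the sum $\cY$ of left multiplication by $A$ and the derivation
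\begin{align*}
A\mapsto[A,B],\qquad B\mapsto[B,A],\qquad Z\mapsto0.
\end{align*}

We have $\psi(a+e,b)=\psi(a,b)$ whenever $e$ commutes with $a$ and $b$. Let $\gamma=\sum_{i<j}t_{ij}$, which is central. Taking $e=\gamma-t_{01}$, $e=t_{12}+t_{13}+t_{23}$ and $e=\gamma-t_{12}$ in the three middle terms of \eqref{eq:pent}, we get
\begin{align}\label{eq:alpha}
\alpha=\psi(\cX,\cY)\cdot1+\psi(Z,B)-\psi(-A-B,B)-\psi(Z,A+B).
\end{align}
Since $\cX\cdot1=0$, the first term equals $\psi_W(\cX,\cY)\cdot1$.

Let $J$ be the span of the words which end in $Z$ or are not monotone. Both $\cX$ and $\cY$ preserve $J$. Let $\mathrm d:W\to\Omega=\bigoplus_nW\,\mathrm dy_n\,W$ be the universal derivation. We identify $\Omega$ with the span of the monotone words ending in $A$ by
\begin{align*}
g\,\mathrm dy_n\,h\longmapsto g(Z,B)\,y_n(Z,A)\,h(Z,A).
\end{align*}
Then $\psi(Z,A+B)-\psi(Z,B)\equiv\mathrm d\psi_W \pmod J$.

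Let $S$ be the antipode of $(W,\Delta_*)$, so that $S(y_k)=(x+y)^{k-1}y$ for $k\geq1$. Put $\mu(g\otimes h)=S(g)\,\mathrm dh$ and $\theta=\mu\circ\Delta_*$. Then $\theta(y_n)=-(Z+B)^{n-1}A$. We claim that
\begin{align}\label{eq:MC}
k(\cX,\cY)\cdot1\equiv\theta(k)\pmod J
\end{align}
for every $k$ in the augmentation ideal $W_+$.

Work modulo $J$. On $\Omega$, the operator $\cX$ inserts $Z+B$ in front of the first $A$. As $\cY\cdot1=A$, this gives \eqref{eq:MC} for $k=y_n$. The operator $\cY$ sends $g\,\mathrm dy_i\,h$ to
\begin{align*}
g(Z,B)\big(A\,y_i(Z,A)-y_i(Z,B)\,A\big)h(Z,A).
\end{align*}
Hence $y_n(\cX,\cY)$ acts on $\Omega$ as the bimodule map $\mathrm dk\mapsto[\theta(y_n),k]$. For $k\in W_+$ with $\Delta_*k=\sum k'\otimes k''$, this map sends $\theta(k)$ to
\begin{align*}
\sum S(k')\,\theta(y_n)\,k''=\theta(y_nk).
\end{align*}
So \eqref{eq:MC} follows by induction.

The term $\psi(-A-B,B)$ has depth $w>r$. Therefore, in depths $\leq r$,
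\begin{align*}
\alpha\equiv\theta(\psi_W)-\mathrm d\psi_W=\mu(\Delta_*\psi_W-\psi_W\otimes1-1\otimes\psi_W)\pmod J.
\end{align*}
The map $g\otimes h\mapsto g\,\mathrm dh$ is a depth-preserving isomorphism $W\otimes W_+\to\Omega$, and $S$ is an involution preserving the depth filtration. So \eqref{eq:ds} vanishes up to depth $r$ exactly when $\alpha$ vanishes modulo $J$ up to depth $r$.

It remains to treat monotone words ending in $Z$. The Lie polynomial $\alpha$ is orthogonal to shuffles with $Z$. By induction on the number of final letters $Z$, the coefficient of such a word is a combination of coefficients of monotone words of the same depth which do not end in $Z$.
\end{proof}

We now pass to cyclic words. We write $X,A,B,C$ for $x_0,x_1,x_2,x_3$, so that $\rho(s)=|sC|$ for each of the generators $s=X,A,B$ of $\ff$.

\begin{lemma}\label{lem:lead}
Let $\varphi\in\Lie(X,A,B)$ be homogeneous of depth $n\geq1$. All words in $\rho(\varphi)$ have length $\geq n+1$, and the part $T$ of length $n+1$ has the following properties.
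\begin{enumerate}
\item Each word in $T$ contains $C$ and at least one of $A,B$.
\item The part of $T$ linear in $C$ is $|\varphi C|$.
\item $I_zT=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\varphi=[s_1,[\ldots,[s_{k-1},s_k]]]$ with $s_i\in\{X,A,B\}$ and $s_k\neq X$. Then $\rho(\varphi)$ is obtained from $|s_kC|$ by applying the operators $D_{03},D_{13},D_{23}$. The last two raise the length by one. The first is the sum of $D':C\mapsto[C,X]$, which preserves the length, and $X\mapsto[X,C]$, which raises it. So $T$ is obtained by using $D'$ in place of $D_{03}$. This gives (1). Statement (2) follows from $|u[C,s]|=|[s,u]C|$.

Since $I_z|s_kC|=0$, for (3) it suffices to show that $I_z$ commutes with $D',D_{13},D_{23}$. The operator $D'$ multiplies $f_c$ by $\sum_{c_i=C}(a_i-a_{i-1})$, with indices taken cyclically. It commutes with $I_z$ by \eqref{eq:I}.

The operator $D_{13}$ creates a new gap between an $A$ and a $C$, and this gap cannot be contracted. Fix an old gap $cX^jc'$. Contracting it commutes with applying $D_{13}$ to any letter other than its two ends. So we must check that contracting it in
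\begin{align*}
D_{13}(c)X^jc'+cX^jD_{13}(c')
\end{align*}
gives $z^jD_{13}(c)$ if $c=c'$, and $0$ otherwise. For $(c,c')=(A,A)$ we get $-z^jCA+z^jAC$. For $(A,C)$ we get $z^jAC-z^jAC$. The cases $(C,C)$ and $(C,A)$ are symmetric to these, and we get $0$ if an end is $B$. The same argument applies to $D_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The substitution $X=-Z-A-B$ preserves the depth filtration of $\ff$. It changes the lowest-depth part of a homogeneous element only by a sign and the name of the letter. So the ``if'' part follows from Lemma \ref{lem:mono}.

Conversely, suppose that $\psi$ satisfies the double shuffle equations up to depth $r$. Suppose that the lowest-depth part $\varphi(X,A,B)\neq0$ of $\alpha$ has depth $n\leq r$. By Lemma \ref{lem:mono}, no word with colour sequence $B^qA^p$ occurs in $\varphi$. A homogeneous Lie polynomial is invariant under reversal up to sign, so the same holds for $A^pB^q$. In particular $n\geq3$. Put $L=n+1$, so that $4\leq L\leq7$. By Lemma \ref{lem:lead}, the element $T$ attached to $\varphi$ is nonzero and is the part of $\rho(\alpha)$ of least length.

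Since substitutions preserve the bracket on $\cC$, formula \eqref{eq:pent} gives
\begin{align*}
\rho(\alpha)=-d\big(\rho(\psi(t_{01},t_{12}))\big),
\end{align*}
where $d$ acts on all the letters, including $x_0$. Hence $d\rho(\alpha)=0$. Take the part of length $L$ in this identity. The term $\rho(\alpha)(x_1,x_2,x_3,x_4)$ has length $w+1>L$ and does not contribute. The other five terms give $dT=0$, where $d$ now acts only on the coloured letters. As $L\neq3$, Proposition \ref{propo:cobar} gives $\delta\in\cT(X,A,B)$ of length $L$ with
\begin{align}\label{eq:cob}
T=\delta(B,C)-\delta(A+B,C)+\delta(A,B+C)-\delta(A,B).
\end{align}
Here we omit $X$ from the notation. By Lemma \ref{lem:lead}(1), $T$ has no words of a single colour, so neither has $\delta$.

For $K\subset\Z/L$, let $\delta_K$ be the polynomial $\delta_c$ for the sequence with $B$ at the positions in $K$ and $A$ elsewhere. Let $K$ be a nonempty proper cyclic interval, and let $i$ be one of its two ends. Colour $i$ by $C$, the rest of $K$ by $B$, and the complement by $A$. By Lemma \ref{lem:lead}(2) and the vanishing property of $\varphi$, the corresponding polynomial of $T$ is zero. So \eqref{eq:cob} gives $\delta_K=\delta_{\{i\}}$.

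Taking $K$ of size two shows that $\delta_{\{i\}}$ is independent of $i$. It is therefore the polynomial of
\begin{align*}
F=\frac1L\big|A\,(\partial_B\delta)_{B=0}\big|\in\cT(X,A).
\end{align*}
Subtract $F(A+B)-F(A)-F(B)$ from $\delta$. This preserves \eqref{eq:cob}, and afterwards no word with at most two blocks occurs in $\delta$.

Now let $c$ be a sequence containing both $A$ and $B$, and let $c'$ be obtained by changing one $B$ to $C$. In formula \eqref{eq:I} for $(I_zT)_{c'}$, every colour sequence contains $A$ and has a single block of $C$. On such sequences only the term $\delta(A,B+C)$ of \eqref{eq:cob} can be nonzero. Therefore
\begin{align*}
(I_z\delta)_c=(I_zT)_{c'}=0.
\end{align*}
For $c$ of a single colour, $(I_z\delta)_c=0$ as well. Theorem \ref{thm:2} now gives $\delta=0$, contradicting $T\neq0$.
\end{proof}

\section{Examples}\label{example}

The first example checks the signs in Lemma \ref{lem:mono}. The second shows where Theorem \ref{thm:2} fails.

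\begin{example}
Let $\psi=[x,[x,y]]+\lambda[y,[y,x]]$. Then $\psi_W=-y_3+\lambda(y_2y_1-2y_1y_2)$, and the part of \eqref{eq:ds} of depth $\leq2$ is
\begin{align*}
-(1+\lambda)(y_1\otimes y_2+y_2\otimes y_1).
\end{align*}
By \eqref{eq:alpha}, the part of $\Pent(\psi)$ of depth $\leq2$ is
\begin{align*}
(1+\lambda)\big(2[Z,[B,A]]-[A,[B,Z]]\big).
\end{align*}
Both vanish exactly when $\lambda=-1$, which gives the generator $\sigma_3$ of $\grt$.
\end{example}

\begin{example}\label{exam:nine}
Let $\psi\in\grt$ be the Ihara bracket of $\sigma_3$ and $\sigma_5$, of weight $8$. By \cite[\S4]{AT} there is a cyclic word $\delta\in\cT$ in the letters $A,B$ with
\begin{align*}
\partial_B\delta=\psi(-A-B,B),\qquad d\delta=\pm\rho(\psi(t_{12},t_{23})).
\end{align*}
The element $\psi$ lies in the second derived algebra of $\Lie(x,y)$. So no word $A^pB^q$ occurs in $\partial_B\delta$, and no word with at most two blocks occurs in $\delta$. Since $\psi(t_{12},t_{23})\in\ff$, Lemma \ref{lem:lead}(3) and the last step of the proof above give $I_z\delta=0$. Thus $\delta$ is a nonzero element of length $9$ satisfying the other hypotheses of Theorem \ref{thm:2}.
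\end{example}

\section{Proof of Theorem \ref{thm:2}}\label{proof2}

Let $\delta$ satisfy the hypotheses of Theorem \ref{thm:2}, and let $\delta^{a,b}$ be its part with $a$ letters $A$ and $b$ letters $B$. The hypotheses are symmetric in $A$ and $B$.

\begin{lemma}\label{lem:two}
If $a\leq2$ or $b\leq2$, then $\delta^{a,b}=0$.
\end{lemma}

\begin{proof}
If $b\leq1$, every word has at most two blocks. If $b=2$, then $\partial_B\delta^{a,2}$ is a Lie polynomial linear in $B$, so it equals $\ad(g)B$ for some $g\in U$. Its part ending in $B$ is $gB$, and this part comes from cyclic words with at most two blocks. Hence $g=0$.
\end{proof}

The main step is to determine the shape of the part with three letters $B$.

\begin{proposition}\label{propo:three}
For $a\in\{3,4\}$ we have
\begin{align*}
\delta^{a,3}=\sum_i|\xi_iB\eta_iBB|,
\end{align*}
where $\tau=\sum_i\xi_i\otimes\eta_i\in\fn\otimes\fn$ is antisymmetric and $\sum_i[\xi_i,\eta_i]=0$.
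\end{proposition}

\begin{proof}
\textbf{Step 1: symmetries.} Write $\partial_B\delta^{a,3}=\sum u_1Bu_2Bu_3$, and put $\Theta=\sum u_1\otimes u_2\otimes u_3\in U^{\otimes3}$. The tensor $\Theta$ is invariant under cyclic permutation.

A Lie polynomial of degree two in $B$ is a sum of brackets $[\ad(g)B,\ad(h)B]$. Hence $\Theta$ is the image of an antisymmetric tensor under the word map $(g,h)\mapsto(g,g^{-1}h,h^{-1})$. Let $\tau\in U\otimes U$ be obtained from $\Theta$ by applying the counit to the third factor. Then $\Theta$ is the image of $\tau$ under
\begin{align}\label{eq:theta}
(u,v)\longmapsto(u,v,v^{-1}u^{-1}).
\end{align}

Consider the word maps
\begin{align*}
R(u,v)=(v,v^{-1}u^{-1}),\qquad E(u,v)=(uv,v^{-1}),\qquad F(u,v)=(v,u).
\end{align*}
Cyclic invariance gives $R\tau=\tau$, and antisymmetry in $(g,h)$ gives $E\tau=-\tau$. By Lemma \ref{lem:two}, the part of $I_0\delta$ with two letters $B$ is the image of $\tau$ under $u\otimes v\mapsto|BuBv|$. It vanishes, so $F\tau=-\tau$. Now
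\begin{align*}
FRE(u,v)=(u^{-1},v^{-1}),\qquad EFR(u,v)=(v^{-1}u^{-1}v,v^{-1}).
\end{align*}
Composing these two maps, we see that $\tau$ is invariant under $(u,v)\mapsto(v^{-1}uv,v)$. By the symmetry $F$, it is also invariant under $(u,v)\mapsto(u,u^{-1}vu)$.

Let $\pi:U\to\Q[X]$ set $A$ to zero. The words $|BuBX^jB|$ have two blocks, so
\begin{align}\label{eq:pi}
(\mathrm{id}\otimes\pi)\tau=0.
\end{align}

\textbf{Step 2: the top symmetric degree.} Assume $\tau\neq0$. Identify $U\otimes U$ with $\Sym(\fg\otimes H)$, where $H=\Q e_1\oplus\Q e_2$. Let $\tau_h$ be the nonzero component of largest symmetric degree $h$. The linear parts of $R,E,F$ generate a dihedral group $G\subset\mathrm{GL}(H)$ of order $12$, and $G$ acts on $\tau_h$ by the determinant. We call such vectors \emph{anti-invariant}. Since $-1\in G$, the degree $h$ is even.

Let $\omega$ be the alternating form on $H$ with $\omega(e_1,e_2)=1$. For $e\in H$ define
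\begin{align*}
N_e\prod_{k}(\xi_k\otimes v_k)=\sum_{i<j}\omega(v_i,v_j)\,\big([\xi_i,\xi_j]\otimes e\big)\prod_{k\neq i,j}(\xi_k\otimes v_k).
\end{align*}
In logarithmic coordinates, $(u,v)\mapsto(u,u^{-1}vu)$ is $(\xi,\eta)\mapsto(\xi,\exp(-\ad\xi)\eta)$, so it acts as $\exp(-N_{e_2})$. The other conjugation acts as $\exp(N_{e_1})$. The operators $N_e$ lower the degree by one. Step 1 therefore gives
\begin{align}\label{eq:N}
N_e\tau_h=0\qquad\text{for all }e\in H.
\end{align}

We regard $\tau_h$ as an $S_h$-invariant tensor in $\fg^{\otimes h}\otimes H^{\otimes h}$, and decompose each factor $\fg$ as $\Q X\oplus\fn$. Let $s$ be the largest number of factors $\fn$ that occurs, so that $1\leq s\leq a\leq4$. Put $j=h-s$.

\textbf{Step 3: $j=0$.} Suppose $j\geq1$. Let $t\neq0$ be the component of $\tau_h$ with $\fn$ in $s$ given slots and $X$ in the others, so $t\in\fn^{\otimes s}\otimes H^{\otimes h}$. Number the $\fn$-slots $1,\ldots,s$, and give one of the $X$-slots the number $0$. Let $P_i$ be $\ad_X$ acting on the $i$th factor $\fn$. By Section \ref{background}, $\fn^{\otimes s}$ is a torsion-free module over $\Q[P_1,\ldots,P_s]$.

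Write $\omega_{0i}$ for the contraction of the $H$-slots $0$ and $i$, and $e^{(i)}$ for $e$ placed in slot $i$. Since $s$ is maximal, the part of \eqref{eq:N} with $s$ factors $\fn$ reads
\begin{align*}
\sum_{i=1}^sP_i\,\omega_{0i}(t)\otimes e^{(i)}=0\qquad(e\in H).
\end{align*}
We have $\omega(v,v')(e_1\otimes e_2-e_2\otimes e_1)=v\otimes v'-v'\otimes v$. It follows that
\begin{align}\label{eq:gaudin}
\sum_{i=1}^sP_i\,(1-\sigma_{0i})\,t=0,
\end{align}
where $\sigma_{0i}$ exchanges the $H$-slots $0$ and $i$.

The operator in \eqref{eq:gaudin} is of Gaudin type. At $P_1=\cdots=P_s=1$ it is a sum of positive semidefinite operators on $H^{\otimes h}$, so its kernel is the space of tensors fixed by all the $\sigma_{0i}$. These tensors lie in the kernel for all values of the $P_i$, and specialization cannot increase the rank. So they also span the kernel over $\Q(P_1,\ldots,P_s)$. By torsion-freeness, $t$ is fixed by all the $\sigma_{0i}$. It is also symmetric in the $X$-slots, so
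\begin{align*}
t\in\fn^{\otimes s}\otimes\Sym^hH.
\end{align*}

Let $f\in\Sym^hH$ be a nonzero coefficient of $t$, viewed as a polynomial in $e_1,e_2$. By \eqref{eq:pi}, $t$ has no term with $e_1$ in all the slots $1,\ldots,s$. Hence $e_2^{j+1}$ divides $f$. The polynomial $f$ is fixed by an element of order three in $G$, and this element has no rational eigenvector. So $f$ is divisible by the $(j+1)$th powers of three pairwise non-proportional linear forms. This gives $s+j\geq3(j+1)$ and hence $s\geq5$, a contradiction. Thus $h=s\leq4$.

\textbf{Step 4: $h\neq4$.} We use two facts about $G$. Its invariants in $H\otimes H$ are spanned by a positive definite symmetric tensor $q$. Also, $\Sym^4H$ has no nonzero anti-invariant vector, because such a polynomial would vanish on six mirrors.

Suppose $h=s=4$. Then $a=4$, and the component $t'$ of $\tau_4$ in $\fn_1^{\otimes4}\otimes H^{\otimes 4}$ is nonzero. Let $t$ be the component with $X,\fn_2,\fn_1,\fn_1$ in the slots $0,1,2,3$. Contracting an anti-invariant tensor with $\omega$ gives an invariant one, so $\omega_{0i}(t)=\kappa_i\otimes q$ with $\kappa_i\in\fn_2\otimes\fn_1\otimes\fn_1$. In the same way, contracting the first two $H$-slots of $t'$ and bracketing its first two factors $\fn_1$ gives a tensor $\kappa'\otimes q$.

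The part of \eqref{eq:N} in $\fn_2\otimes\fn_1\otimes\fn_1\otimes H^{\otimes3}$ is
\begin{align*}
\big(P_1\kappa_1+\tfrac12\kappa'\big)\otimes e^{(1)}q^{(23)}+P_2\kappa_2\otimes e^{(2)}q^{(13)}+P_3\kappa_3\otimes e^{(3)}q^{(12)}=0.
\end{align*}
For $e\neq0$ the three tensors in $H^{\otimes3}$ are linearly independent, as one sees in a basis that contains $e$ and diagonalizes $q$. Hence $\kappa_2=\kappa_3=0$ and $\kappa'=-2P_1\kappa_1$.

It follows that $t$ is symmetric in the $H$-slots $0,2,3$. The space
\begin{align*}
\Sym^3H\otimes H\cong\Sym^4H\oplus(\det\otimes\Sym^2H)
\end{align*}
has exactly one anti-invariant line. It is spanned by
\begin{align*}
\epsilon^{(10)}q^{(23)}+\epsilon^{(12)}q^{(03)}+\epsilon^{(13)}q^{(02)},\qquad \epsilon=e_1\otimes e_2-e_2\otimes e_1.
\end{align*}
In this tensor, the term with $e_2$ in slot $0$ and $e_1$ in the other slots has a nonzero coefficient. So \eqref{eq:pi} forces $t=0$, and then $\kappa'=0$.

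The bracket $\Lambda^2\fn_1\to\fn_2$ is injective. Hence the contraction of the first two $H$-slots of $t'$ is zero, and by symmetry so is that of any two. Thus $t'\in\fn_1^{\otimes4}\otimes\Sym^4H$. Being anti-invariant, $t'$ is zero, which is a contradiction.

\textbf{Step 5: conclusion.} We have shown that $h=2$. By \eqref{eq:pi} and $F\tau=-\tau$, the tensor $\tau$ is antisymmetric and lies in $\ker\pi\otimes\ker\pi$. Since its symmetric degree is at most two, $\tau=\sum\xi_i\otimes\eta_i\in\fn\otimes\fn$. Equation \eqref{eq:N} says that $\sum[\xi_i,\eta_i]=0$. Now \eqref{eq:theta} gives
\begin{align*}
\Theta=\sum_i\big(\xi_i\otimes\eta_i\otimes1-\xi_i\otimes1\otimes\eta_i-1\otimes\eta_i\otimes\xi_i+1\otimes1\otimes\eta_i\xi_i\big).
\end{align*}
The last terms sum to zero, and the other three sums are the cyclic permutations of $\tau\otimes1$. The proposition follows from $\delta^{a,3}=\frac13|B\,\partial_B\delta^{a,3}|$.
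\end{proof}

So far we have used $I_z\delta=0$ only on words with two letters of one colour. We finish by using it on words with three letters $B$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:two} we may assume that $L=6$ or $L=7$. Apply Proposition \ref{propo:three} with $a=L-3$, and let $f_{kl}$ be the component of $\tau$ in $\fn_k\otimes\fn_l$. It is a polynomial in $k+l$ variables, and it determines $f_{lk}$.

\textbf{Length 6.} Here $\delta=\delta^{3,3}$. Consider the cyclic pattern
\begin{align*}
a_1\ A\ a_2\ B\ a_3\ A\ a_4\ B\ B,
\end{align*}
where each gap is marked by its variable. The coefficient of this pattern in $I_z\delta=0$ is
\begin{align*}
f_{21}(a_1-z,z-a_2\,|\,a_3-a_4)+f_{12}(a_1-a_2\,|\,a_3-z,z-a_4)=0.
\end{align*}
Apply $\partial_{a_3}+\partial_{a_4}$. We find that $f_{12}(p_1|p_2,p_3)$ depends only on $p_1$ and $p_2+p_3$. It is antisymmetric in $p_2,p_3$, so it is zero. Hence $\delta=0$.

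\textbf{Length 7.} Here $\delta=\delta^{4,3}+\delta^{3,4}$. Proposition \ref{propo:three}, with $A$ and $B$ exchanged, describes $\delta^{3,4}$ by polynomials $g_{kl}$. Consider the cyclic pattern
\begin{align*}
a_1\ A\ u\ A\ a_2\ B\ a_3\ A\ a_4\ B\ v\ B.
\end{align*}
Its coefficient in $I_z\delta=0$ gives $\Phi+\Psi=0$, where
\begin{align*}
\Phi={}&f_{31}(a_1-z,z-u,u-a_2\,|\,a_3-a_4)+f_{31}(a_1-u,u-z,z-a_2\,|\,a_3-a_4)\\
&+f_{22}(a_1-u,u-a_2\,|\,a_3-z,z-a_4),\\
\Psi={}&g_{13}(a_2-a_3\,|\,a_4-z,z-v,v-a_1)+g_{13}(a_2-a_3\,|\,a_4-v,v-z,z-a_1)\\
&+g_{22}(a_2-z,z-a_3\,|\,a_4-v,v-a_1).
\end{align*}

The operator $\partial_u(\partial_{a_3}+\partial_{a_4})$ kills every term except $f_{22}$. Hence
\begin{align*}
(\partial_{p_1}-\partial_{p_2})(\partial_{p_3}-\partial_{p_4})f_{22}(p_1,p_2|p_3,p_4)=0.
\end{align*}
Since $f_{22}$ is odd in $p_1-p_2$ and odd in $p_3-p_4$, this forces $f_{22}=0$. The operator $\partial_v(\partial_{a_2}+\partial_{a_3})$ shows in the same way that $g_{22}=0$.

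Write $f=f_{31}$ and $P=p_1+p_2+p_3+p_4$. The relation $\sum[\xi_i,\eta_i]=0$ now says that
\begin{align}\label{eq:cyc}
f(p_1,p_2,p_3,p_4)=f(p_2,p_3,p_4,p_1).
\end{align}
For $i\in\Z/4$, let $s_i$ be the involution
\begin{align*}
(p_{i-1},p_i,p_{i+1})\longmapsto(p_{i-1}+p_i,\,-p_i,\,p_{i+1}+p_i),
\end{align*}
which fixes the fourth variable and $P$. In the variables
\begin{align*}
(p_1,p_2,p_3,p_4)=(a_1-z,\ z-u,\ u-a_2,\ a_3-a_4)
\end{align*}
we have $\Phi=f+f\circ s_2$.

The operators $\partial_u$ and $\partial_{a_2}+\partial_{a_3}$ now kill $\Psi$, and so they kill $\Phi$. They act on $\Phi$ as $\partial_{p_3}-\partial_{p_2}$ and $\partial_{p_4}-\partial_{p_3}$. Thus $\Phi$ depends only on $p_1$ and $P$. It is invariant under $s_2$, which sends $p_1$ to $p_1+p_2$, so it depends only on $P$.

The polynomial $f-\frac12\Phi(P)$ changes sign under $s_2$. By \eqref{eq:cyc} it changes sign under every $s_i$. The $s_i$ are the simple reflections of the affine Weyl group of type $\widetilde A_3$, with simple roots $p_i$ and null root $P$. So $f-\frac12\Phi(P)$ vanishes on all the hyperplanes $p_1+mP=0$ $(m\in\Z)$, and is therefore zero.

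In particular, $f$ is symmetric in $p_1,p_2,p_3$. As it lies in $\fn_3\otimes\fn_1$, it vanishes. Hence $\delta^{4,3}=0$, and by symmetry $\delta^{3,4}=0$.
\end{proof}

\end{document}
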